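\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\numberwithin{equation}{section}

\newcommand{\partition}[1]{\ensuremath{\left\langle{#1}\right\rangle}}
\newcommand{\GEQ}{\succcurlyeq}

\begin{document}

\title{Races among products without injections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berkovich and Grizzell used an injection to show that, for $L>0$ and odd $y>1$, the series
\[\frac{1}{(q,q^{y+2},q^{2y};q^{2y+2})_L}-\frac{1}{(q^2,q^{y},q^{2y+1};q^{2y+2})_L}\]
has non-negative coefficients, and they found all the coefficients that vanish. We give a short proof of both results. Over a common denominator, the two products have numerators $F(q)$ and $F(q^y)$ for a single series $F$ with non-negative coefficients. The inequality then follows from a finite geometric sum, and six monomials of $F$ account for all the cases in which it is strict.
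\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

One consequence of the Rogers-Ramanujan identities is the inequality
\begin{equation}
\frac{1}{(q,q^4;q^5)_{\infty}} \GEQ \frac{1}{(q^2,q^3;q^5)_{\infty}}. \label{RRineq}
\end{equation}
Throughout, $A\GEQ B$ means that the formal power series $A-B$ has no negative coefficient, and
\[
(a;q)_L=\prod_{i=0}^{L-1}(1-aq^i),\qquad (a_1,\dots,a_r;q)_L=(a_1;q)_L\cdots(a_r;q)_L.
\]

Ehrenpreis asked in 1987 for a proof of \eqref{RRineq} that is independent of those identities. Kadell \cite{KK} found an injective one in 1999, and in 2005 Berkovich and Garvan \cite{BG} extended the inequality to finite products and other moduli. In 2011, Andrews \cite{An} applied his anti-telescoping method to products with three residues.
\begin{theorem}[Andrews] \label{AnThm}
If $L>0$, then
\[
\frac{1}{(q,q^5,q^6;q^8)_L} \GEQ \frac{1}{(q^2,q^3,q^7;q^8)_L}.
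\]
\end{theorem}

Berkovich and Grizzell \cite[Theorem 1.3]{BGr1} placed this result in an infinite family and determined every case of equality. Their theorem is the subject of this paper.
\begin{theorem}[Berkovich and Grizzell] \label{MainThm}
Let $L>0$, let $y>1$ be odd, and write
\begin{equation}
\frac{1}{(q,q^{y+2},q^{2y};q^{2y+2})_L} - \frac{1}{(q^2,q^{y},q^{2y+1};q^{2y+2})_L} = \sum_{n=1}^\infty a(L,y,n) q^{n}. \label{MainEqn}
\end{equation}
Then $a(L,y,n)\geq0$ for all $n>0$. Equality holds if and only if $n \in \{2,4,\dots,y+1\}\cup\{y\}$ or $(L,y,n)=(1,3,9)$.
\end{theorem}

In terms of partitions, $a(L,y,n)=P_1(L,y,n)-P_2(L,y,n)$. Here $P_1$ and $P_2$ count the partitions of $n$ into parts smaller than $(2y+2)L$ whose residues modulo $2y+2$ lie in $\{1,y+2,2y\}$ and in $\{2,y,2y+1\}$, respectively.

We know of two earlier proofs of the inequality for general $y$. Each constructs an injection on part frequencies together with its inverse. The original proof \cite{BGr1} then settles strictness by using a partition statistic to find partitions outside the image, in three cases, the first of which has six subcases. The second proof, also by Berkovich and Grizzell \cite{BGr3}, gives a more general inequality but does not treat strictness. The proof below replaces the injection, the inverse and the statistic by one identity, and it relies on no earlier result.

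Several ingredients are borrowed. The regrouping of the products in base $q^{y+1}$ comes from \cite{BGr3}, which is the closest earlier work. The cancellation $(1-w^2)/(1-w)=1+w$ is Euler's, and it is the generating function counterpart of the division of frequencies by $2$ in \cite{BGr1}. Cancelling a binomial against a factor of the denominator is a standard step in anti-telescoping \cite{An,BGr2}, and Mc Laughlin \cite{ML} used it after expanding a different pair of products in an auxiliary variable. In treating equality we follow \cite{BGr1} in working modulo $2y$ and in checking the zeros by direct count. What we add is the observation that the two products in \eqref{MainEqn} are, up to a common factor, two values of one positive series.

Section \ref{sec:identity} derives the identity, and section \ref{sec:proof} reads Theorem \ref{MainThm} off from it. Section \ref{sec:generalization}, which is not needed for that proof, recovers two known generalizations in the same way. Section \ref{sec:conclusion} compares the identity with the injection.

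\section{The Identity} \label{sec:identity}

For indeterminates $z$ and $t$, put
\begin{equation}
F(z)=\frac{(z^2;t^2)_L}{(z;t)_{2L}}=\prod_{i=0}^{L-1}(1+zt^i)\prod_{i=L}^{2L-1}\frac{1}{1-zt^i}=\sum_{k,j\geq0}c(k,j)z^kt^j. \label{Fdef}
\end{equation}
The middle expression shows that every $c(k,j)$ is a non-negative integer.

Now let $t=q^{y+1}$. Since $(z,zt;t^2)_L=(z;t)_{2L}$, the two products in \eqref{MainEqn} are
\[
\frac{1}{(q;t)_{2L}(q^{2y};t^2)_L}=\frac{F(q)}{(q^2,q^{2y};t^2)_L}
\quad\text{and}\quad
\frac{1}{(q^y;t)_{2L}(q^{2};t^2)_L}=\frac{F(q^y)}{(q^2,q^{2y};t^2)_L}.
\]
Subtract, and move the factor $1-q^2$ of the common denominator inside the sum. The terms with $k=0$ cancel, leaving
\begin{equation}
\sum_{n=1}^\infty a(L,y,n)q^n=\frac{1}{(q^2t^2;t^2)_{L-1}(q^{2y};t^2)_L}\sum_{k\geq1,\,j\geq0}c(k,j)\,t^j\,\frac{q^k-q^{yk}}{1-q^2}. \label{Identity}
\end{equation}

\section{Proof of Theorem \ref{MainThm}} \label{sec:proof}

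\emph{Non-negativity.} Because $y$ is odd, $yk-k$ is even, and so
\begin{equation}
t^j\,\frac{q^k-q^{yk}}{1-q^2}=q^{(y+1)j}\left(q^k+q^{k+2}+\dots+q^{yk-2}\right). \label{Block}
\end{equation}
Hence the right side of \eqref{Identity} has non-negative coefficients.

\smallskip
\emph{Strict inequality.} The product in front of the sum in \eqref{Identity} is $\GEQ1/(1-q^{2y})$. Therefore, if $z^kt^j$ occurs in $F$ and $q^e$ occurs in \eqref{Block}, then $a(L,y,n)>0$ for $n=e,\ e+2y,\ e+4y,\dots$. By \eqref{Fdef}, we have $F\GEQ(1+z)(1+zt)(1+zt^2)$ when $L>1$, and $F\GEQ(1+z)(1+zt+z^2t^2)$ when $L=1$. This supplies the following monomials and exponents.
\begin{center}
\begin{tabular}{|ll|}\hline
monomial of $F$ & exponents $e$ in \eqref{Block}\\\hline
$z$ & $1,\ 3,\ \dots,\ y-2$\\
$zt$ & $y+2,\ y+4,\ \dots,\ 2y-1$\\\hline
$z^2t$ & $y+3,\ y+5,\ \dots,\ 3y-1$\\
$z^2t^2$ & $2y+4,\ 2y+6,\ \dots,\ 4y$\\\hline
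$zt^2$ (if $L>1$) & $2y+3,\ 2y+5,\ \dots,\ 3y$\\
$z^3t^2$ (if $L=1$) & $2y+5,\ 2y+7,\ \dots,\ 5y$\\\hline
\end{tabular}
\end{center}
The first pair of rows contains each odd number below $2y$ other than $y$, so it covers every odd $n$ not divisible by $y$. The second pair contains the $y$ consecutive even numbers $y+3,\dots,3y+1$, so it covers every even $n>y+1$. Whichever of the last two rows applies contains $3y$, unless $(L,y)=(1,3)$, when it contains $5y$. This covers $n=3y,5y,7y,\dots$, apart from $(L,y,n)=(1,3,9)$. Thus $a(L,y,n)>0$ outside the cases listed in the theorem.

\smallskip
\emph{Equality.} If $n\leq y+1$, then $P_1(L,y,n)=1$, because $1$ is the only available part. If in addition $n$ is even or $n=y$, then $P_2(L,y,n)$ counts $\partition{2^{n/2}}$ or $\partition{y}$, and non-negativity forces $a(L,y,n)=0$. Finally, $P_1(1,3,9)$ counts $\partition{1^9}$, $\partition{1^4,5}$, $\partition{1^3,6}$, and $P_2(1,3,9)$ counts $\partition{2^3,3}$, $\partition{3^3}$, $\partition{2,7}$, so $a(1,3,9)=0$. \qed

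\section{Two Generalizations} \label{sec:generalization}

The first generalization lowers the residue $y+2$.
\begin{theorem}[{\cite[Theorem 4.1]{BGr1}}] \label{xThm}
Let $L>0$, let $y>1$ be odd, and let $1<x\leq y+2$. The coefficient of $q^n$, $n>0$, in
\[
\frac{1}{(q,q^{x},q^{2y};q^{2y+2})_L} - \frac{1}{(q^2,q^{y},q^{2y+1};q^{2y+2})_L}
\]
is non-negative. It is zero if and only if $n<x$ and $n$ is even, or $n=y<x$, or $(L,y,n,x)=(1,3,9,5)$.
\end{theorem}

\begin{proof}
The case $x=y+2$ is Theorem \ref{MainThm}, so let $x\leq y+1$. With $t=q^{y+1}$, write $1/(z;t^2)_L=\sum_k g_kz^k$, where each $g_k\GEQ1$. The series in the theorem exceeds \eqref{MainEqn} by
\[
\frac{1-q}{(q,q^{2y};t^2)_L}\sum_{k\geq1}g_k\,\frac{q^{xk}-q^{(y+2)k}}{1-q}
\ \GEQ\ \sum_{k\geq1}\left(q^{xk}+q^{xk+1}+\dots+q^{(y+2)k-1}\right).
\]
This excess has no terms below $q^x$. It contains $q^x,\dots,q^{y+1}$ (take $k=1$) and, if $y=3$, also $q^9$ (take $k=2$). So the zeros of Theorem \ref{MainThm} that survive are exactly those with $n<x$.
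\end{proof}

The second generalization is the main inequality of \cite{BGr3}, which we state for $L>0$.
\begin{theorem}[{\cite[Theorem 1.5]{BGr3}}] \label{rThm}
Let $m,r,s,y$ be positive integers with $\gcd(r,y)=1$, and let $K\geq L>0$. Then
\[
\frac{1}{(q^s;q^m)_K(q^{rys};q^{rm})_L}\GEQ\frac{1}{(q^{ys};q^m)_K(q^{rs};q^{rm})_L}.
\]
\end{theorem}

\begin{proof}
This time take
\[
F(z)=\frac{(z^r;t^r)_L}{(z;t)_K}=\frac{1-z^r}{1-z}\sum_{k,j\geq0}d(k,j)z^kt^j.
\]
Here $d(k,j)\geq0$, since the sum is a product of factors $1+zt^i+\dots+(zt^i)^{r-1}$ and $1/(1-zt^i)$. With $u=q^s$ and $t=q^m$, the difference of the two sides of the inequality is $(F(u)-F(u^y))/(u^r,u^{ry};t^r)_L$, which equals
\[
\frac{1-u^r}{(u^r,u^{ry};t^r)_L}\sum_{k,j\geq0}d(k,j)\,t^j\left(\frac{u^k}{1-u}-\frac{u^{yk}(1+u^y+\dots+u^{(r-1)y})}{1-u^r}\right).
\]
As $0,y,\dots,(r-1)y$ are distinct modulo $r$, the subtracted fraction is a sum of distinct powers $u^e$ with $e\geq k$. All of these occur in $u^k/(1-u)$, so each term is $\GEQ0$.
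\end{proof}

\section{Concluding Remarks} \label{sec:conclusion}

The coefficient $c(k,j)$ in \eqref{Fdef} counts the partitions of $j$ into $k$ parts from $\{0,1,\dots,2L-1\}$ in which no part below $L$ is repeated. These partitions record the parts that the injection of \cite{BGr1} leaves unpaired, while the denominator $(q^2,q^{2y};t^2)_L$ accounts for all the other parts. An injection has to track every one of these frequencies in order to be inverted. The identity \eqref{Identity} needs only the fact that $c(k,j)\geq0$.

The regrouping in section \ref{sec:identity} depends on the modulus being $2y+2$. We therefore make no claim about \cite[Conjecture 5.1]{BGr1}, in which the modulus is allowed to vary.

\end{document}
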